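# The temporal logic of Minkowski spacetime determines its dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We view Minkowski spacetime as a Kripke frame with any of the four usual accessibility relations: lightspeed-or-slower or slower-than-light, reflexive or irreflexive. For each $n\ge2$ we construct a formula of the basic temporal language that is satisfiable if and only if there are at least $n$ space dimensions. Hence the temporal logics of Minkowski spacetimes form a strictly decreasing chain, which answers a question of Hirsch. We then show that with irreflexive lightspeed-or-slower accessibility, the temporal logic of every strongly causal spacetime determines its dimension. With irreflexive slower-than-light accessibility, we prove the same for a class of curved spacetimes that includes de Sitter space.

## 1 Introduction

Let $\mathbb M^m=\mathbb R\times\mathbb R^m$ be Minkowski spacetime with $m\geq 1$ space dimensions, in units where light has speed 1. Reachability at or below the speed of light, and reachability strictly below it, are given by
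$$(t,\mathbf r)\le(t',\mathbf r')\iff t'-t\ge|\mathbf r'-\mathbf r|,\qquad (t,\mathbf r)\prec(t',\mathbf r')\iff t'-t>|\mathbf r'-\mathbf r|.$$
We write $<$ for the irreflexive part of $\le$, and $\preceq$ for the reflexive closure of $\prec$. Each of these four relations makes $\mathbb M^m$ a Kripke frame. We ask how much the validities of the frame reveal about $m$.

In the basic *modal* language, little dependence on $m$ has been found. Both reflexive frames have the logic **S4.2** in every dimension [2, 13], and the logic of $\prec$ is also independent of $m$ [11]. For $<$, Goldblatt gave a modal formula separating $m=1$ from $m=2$ [2]. Lewis and van der Schaaf have recently studied the special behaviour of one space dimension in curved spacetimes [7].

In the basic *temporal* language, the case $m=1$ is well understood. Validity is PSPACE-complete for lightspeed-or-slower accessibility [6] and for slower-than-light accessibility [4], and the logic of $<$ has been axiomatised [3]. For $m\geq2$, validity is EXPTIME-hard [5]. Hirsch and Reynolds found a temporal formula separating $m=1$ from $m=2$ [6]. Among the open problems of [3], Hirsch asks whether any later pair of consecutive dimensions can be separated. We show that all of them can.

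**Theorem 5.5.** *For each $n\ge2$ there is a temporal formula that, under each of the four accessibility relations, is satisfiable on $\mathbb M^m$ if and only if $m\ge n$. For each relation, the temporal logics $L_m$ of the frames $\mathbb M^m$ satisfy $L_1\supsetneq L_2\supsetneq L_3\supsetneq\cdots$.*

Brightwell and Winkler proved that the finite suborders of Minkowski spacetime determine its dimension [1]. However, a temporal formula cannot name points, so it cannot simply describe a finite suborder. Our formula describes one point and finitely many light-lines through it. Once these have been chosen, the relations between them are enforced by saying that certain regions are empty. Such statements yield only incidences between the directions of the light-lines. Because the light cone is round, incidences are enough to force right angles.

The argument has five steps.

1. We define *constellations*: finite sets of directions with prescribed crossings between their chords. For each $n$ we give a pattern of crossings that needs $n$ space dimensions. (Section 2)
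2. We show how a formula can keep the closures of a past set and a future set apart, and we define the formula $\delta_n$. (Section 3)
3. From a constellation we build a model of $\delta_n$. (Section 4)
4. In any model of $\delta_n$ we locate a point with suitable light-lines through it, and show that their directions form a constellation. (Section 5)
5. We deduce the theorem.

In Section 6 we adapt the proof to curved spacetimes, and in Section 7 we apply it to logics of balls ordered by inclusion.

Some ingredients are borrowed. Encoding geometry by incidences goes back to von Staudt, and the configuration we use is the classical one formed by the altitudes of a triangle. Our extraction of light-lines is the standard limiting argument for achronal boundaries [10]. The observation that modal formulas can exploit the linear ordering of a light-line is in [2].

## 2 Preliminaries and constellations

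Formulas are built from propositional variables using $\neg$, $\vee$, $\mathbf F$ and $\mathbf P$. The operator $\mathbf F$ looks along the accessibility relation and $\mathbf P$ along its converse, and $\mathbf G=\neg\mathbf F\neg$, $\mathbf H=\neg\mathbf P\neg$. When a model is understood, we identify a formula with the set of points where it holds. The **dual** of a statement is obtained by reversing time.

For a point or set $Z$, let $I^-(Z)$ be the set of its $\prec$-predecessors and $I^+(Z)$ the set of its $\prec$-successors. We call $Z$ a **past set** if $I^-(Z)\subseteq Z$, and define **future set** dually. Under each of the four relations, $\mathbf F\varphi$ is a past set and $\mathbf P\varphi$ is a future set. We write $\operatorname{cl}$ for topological closure. The following elementary facts and their duals will be used freely.

- **(F1)** If $x\le y\prec z$ or $x\prec y\le z$, then $x\prec z$.
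- **(F2)** If $Z$ is a past set, then $x\in\operatorname{cl}Z$ if and only if $I^-(x)\subseteq Z$.
- **(F3)** If $x\le y\le z$ and $x\not\prec z$, then $x,y,z$ lie on a light-line.

Put $\langle(t,\mathbf r),(t',\mathbf r')\rangle=tt'-\mathbf r\cdot\mathbf r'$ and $Q(z)=\langle z,z\rangle$. A vector $z>0$ is **future causal**, and is **null** if also $Q(z)=0$.

A point $u_i$ of the unit sphere $S^{m-1}\subseteq\mathbb R^m$ determines a null vector $w_i=(1,u_i)$ and a linear functional $\ell_i=\langle w_i,\cdot\rangle$. The functional $\ell_i$ is positive on every future causal vector other than the multiples of $w_i$. We have
$$Q(sw_i+z)=2s\,\ell_i(z)+Q(z).\tag{1}$$
It follows that
$$\bigcup_{s>0}I^-(x+sw_i)=\{z\mid\ell_i(z-x)<0\}.\tag{2}$$

**Definition 2.1.** A **pattern** is a finite set $J$ together with a set of **crossings**, which are expressions $ij|kl$ with $i,j,k,l$ distinct members of $J$. A **constellation** for the pattern in dimension $m$ is a family $(u_i)_{i\in J}$ of *distinct* points of $S^{m-1}$ such that, for every crossing $ij|kl$, the chords $[u_i,u_j]$ and $[u_k,u_l]$ meet.

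These two chords meet if and only if, for some $\alpha,\beta\in[0,1]$,
$$\alpha\ell_i+(1-\alpha)\ell_j=\beta\ell_k+(1-\beta)\ell_l.\tag{3}$$

**Definition 2.2.** For $n\ge2$, the pattern $\Pi_n$ has elements $\infty,o,p_1,\dots,p_{n-1}$ and, for each $1\le\mu<\nu\le n-1$, three further elements $c=c_{\mu\nu}$, $h=h_{\mu\nu}$, $e=e_{\mu\nu}$. For each such pair it has the six crossings
$$p_\nu c\,|\,o\infty,\qquad p_\mu o\,|\,h\infty,\qquad p_\mu c\,|\,e\infty,\qquad p_\nu e\,|\,h\infty,\qquad p_\mu o\,|\,p_\nu e,\qquad ch\,|\,oe.$$

After stereographic projection, the intended picture is an acute triangle $p_\mu p_\nu c$ with orthocentre $h$, in which $o$ and $e$ are the feet of two altitudes. The next two lemmas are proved in the appendix.

**Lemma 2.3.** *The pattern $\Pi_n$ has a constellation in dimension $m$ if and only if $m\ge n$.*

**Lemma 2.4.** *Let $x\in\mathbb M^m$ and $\varepsilon>0$. If the chords $[u_i,u_j]$ and $[u_k,u_l]$ are disjoint, then*
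$$I^+(x-\varepsilon w_i)\cap I^+(x-\varepsilon w_j)\cap I^-(x+\varepsilon w_k)\cap I^-(x+\varepsilon w_l)$$
*contains points arbitrarily close to $x$.*

## 3 Gaps and the formula $\delta_n$

Until Theorem 5.5, accessibility is one of the two *reflexive* relations $\le$ and $\preceq$. Any two points of $\mathbb M^m$ have a common successor, so $\blacksquare\varphi=\mathbf{GH}\varphi$ says that $\varphi$ holds everywhere.

**Definition 3.1.** Given formulas $\varphi$ and $\psi$, take fresh variables $d,s_0,s_1,s_0',s_1'$ and put
$$\begin{aligned}
\chi&=\mathbf F(s_0\wedge\neg\psi\wedge\neg\mathbf Fs_1\wedge\neg\mathbf Ps_1)\wedge\mathbf F(s_1\wedge\neg\psi),\\
\chi'&=\mathbf P(s'_0\wedge\neg\varphi\wedge\neg\mathbf Fs'_1\wedge\neg\mathbf Ps'_1)\wedge\mathbf P(s'_1\wedge\neg\varphi),\\
\operatorname{gap}(\varphi,\psi)&=\big(\mathbf F(d\wedge\chi)\wedge\mathbf F(\neg d\wedge\chi)\big)\vee\big(\mathbf P(d\wedge\chi')\wedge\mathbf P(\neg d\wedge\chi')\big).
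\end{aligned}$$

Thus $\chi$ says that there are two incomparable successors outside $\psi$. The variable $d$ serves to force a move away from the current point. The proof of the next lemma is in the appendix.

**Lemma 3.2 (gaps).**

(a) *If $\varphi$ is a past set, $\psi$ is a future set, and $\operatorname{gap}(\varphi,\psi)$ holds everywhere, then $\operatorname{cl}\varphi\cap\operatorname{cl}\psi=\emptyset$.*

(b) *Let $\tau(t,\mathbf r)=t-\kappa|\mathbf r|$, where $|\kappa|<1$, and let $t_0<t_1$. If $\varphi\subseteq\{\tau<t_0\}$ and $\psi\subseteq\{\tau>t_1\}$, then the fresh variables can be interpreted so that $\operatorname{gap}(\varphi,\psi)$ holds everywhere.*

Fix $n\ge2$. Let $J$ be the pattern consisting of three disjoint copies of $\Pi_n$. We take three copies because up to two will be discarded in Lemma 5.1. Using variables $q,v^+,v^-$ and $a_i,b_i$ for $i\in J$, define
$$V^+=\mathbf Pv^+,\qquad V^-=\mathbf Fv^-,\qquad A_i=\mathbf F(a_i\wedge V^+),\qquad B_i=\mathbf P(b_i\wedge V^-),$$
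$$A^{\rm two}=\bigvee_{i\ne j}(A_i\wedge A_j),\qquad A^{\rm most}=\bigwedge_{i\ne j}(A_i\vee A_j).$$
Define $B^{\rm two}$ and $B^{\rm most}$ in the same way. The formula $A^{\rm two}$ says that at least two of the $A_i$ hold, and $A^{\rm most}$ says that at most one fails. In every model, $V^-$, $A_i$ and $A^{\rm two}$ are past sets, and $V^+$, $B_i$ and $B^{\rm two}$ are future sets.

**Definition 3.3.** The formula $\delta_n$ is $q\wedge\neg\blacksquare(\mathbf Fq\vee\mathbf Pq)\wedge\blacksquare\theta$, where $\theta$ is the conjunction of the following.

- **(A1)** $q\to\mathbf H(q\vee A^{\rm most})\wedge\mathbf G(q\vee B^{\rm most})$.
- **(A2)** $\neg(A_i\wedge B_i)$, for each $i$.
- **(A3)** $\neg(B_i\wedge B_j\wedge A_k\wedge A_l)$, for each crossing $ij|kl$.
- **(A4)** $\operatorname{gap}(A^{\rm two},V^+)\wedge\operatorname{gap}(V^-,B^{\rm two})$, with separate fresh variables for the two conjuncts.

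## 4 From constellations to models

In the intended model, $A_i$ and $B_i$ are the two sides of a null hyperplane through the origin.

**Lemma 4.1.** *If $m\ge n$, then $\delta_n$ is satisfiable on $\mathbb M^m$.*

*Proof.* By Lemma 2.3, there is a constellation for $\Pi_n$ in dimension $m$. Since $m\ge2$, we can rotate three copies of it so that they are pairwise disjoint. This gives a constellation $(u_i)_{i\in J}$. Let $\kappa=\max_{i\ne j}|u_i+u_j|/2$. As the $u_i$ are distinct, $\kappa<1$. Set
$$q=\{0\},\qquad a_i=\{\ell_i<0\},\qquad b_i=\{\ell_i>0\},$$
$$v^+=\{t-\kappa|\mathbf r|>1\},\qquad v^-=\{t+\kappa|\mathbf r|<-1\}.$$
Then $V^+=v^+$ and $V^-=v^-$.

Clearly $A_i\subseteq\{\ell_i<0\}$. Conversely, if $\ell_i(z)<0$, choose $z'\succ z$ with $\ell_i(z')<0$. For large $s$, the point $z'+sw_i$ is a successor of $z$ satisfying $a_i\wedge V^+$. So $A_i=\{\ell_i<0\}$, and dually $B_i=\{\ell_i>0\}$.

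Now (A2) is immediate, and (A3) follows from (3). If $z<0$, then $\ell_i(z)<0$ unless $z$ is a multiple of $w_i$, and this exception occurs for at most one $i$. Together with its dual, this gives (A1).

If $(t,\mathbf r)\in A_i\cap A_j$ with $i\neq j$, then $t<\frac12(u_i+u_j)\cdot\mathbf r\le\kappa|\mathbf r|$. Thus $A^{\rm two}\subseteq\{t-\kappa|\mathbf r|<0\}$, and dually $B^{\rm two}\subseteq\{t+\kappa|\mathbf r|>0\}$. Lemma 3.2(b) therefore lets us satisfy (A4).

Finally, some points are incomparable with $0$. Hence $\delta_n$ holds at $0$. ∎

## 5 From models to constellations

Fix a model of $\delta_n$ on $\mathbb M^m$. By (A4) and Lemma 3.2(a),
$$\operatorname{cl}A^{\rm two}\cap\operatorname{cl}V^+=\emptyset,\qquad\operatorname{cl}B^{\rm two}\cap\operatorname{cl}V^-=\emptyset.\tag{4}$$

The model need not resemble the intended one. In particular, $q$ may hold on a region with nonempty interior. We first find a point that can play the part of the origin. The proofs of the next three lemmas are in the appendix.

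**Lemma 5.1 (centre).** *There are a point $x$ and a copy $J_0\subseteq J$ of $\Pi_n$ such that $I^-(x)\subseteq A_i$ and $I^+(x)\subseteq B_i$ for all $i\in J_0$.*

Fix such an $x$ and $J_0$. Since $x$ lies in $\operatorname{cl}A^{\rm two}$ and in $\operatorname{cl}B^{\rm two}$, it lies in neither $\operatorname{cl}V^+$ nor $\operatorname{cl}V^-$.

We say that a ray **stays in $Z$ until** a closed set $K$ if it lies in $Z$ up to and including its first point in $K$. If it never meets $K$, this means that the whole ray lies in $Z$.

**Lemma 5.2 (light-lines).** *For each $i\in J_0$ there is $u_i\in S^{m-1}$ such that*

- *the ray $(x+sw_i)_{s\ge0}$ stays in $\operatorname{cl}A_i$ until $\operatorname{cl}V^+$,*
- *the ray $(x-sw_i)_{s\ge0}$ stays in $\operatorname{cl}B_i$ until $\operatorname{cl}V^-$.*

**Lemma 5.3 (distinctness).** *The points $u_i$, for $i\in J_0$, are distinct.*

These lemmas give the converse of Lemma 4.1.

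**Lemma 5.4.** *If $\delta_n$ is satisfiable on $\mathbb M^m$, then $m\ge n$.*

*Proof.* By Lemma 5.2 and (F2), for small $\varepsilon>0$ and all $i\in J_0$ we have $I^-(x+\varepsilon w_i)\subseteq A_i$ and $I^+(x-\varepsilon w_i)\subseteq B_i$. If the chords of some crossing were disjoint, Lemma 2.4 would give a point violating (A3). So by Lemma 5.3, $(u_i)_{i\in J_0}$ is a constellation for $\Pi_n$. By Lemma 2.3, $m\ge n$. ∎

We can now prove the main result.

**Theorem 5.5.** *For each $n\ge2$ there is a temporal formula that, under each of the four accessibility relations, is satisfiable on $\mathbb M^m$ if and only if $m\ge n$. For each relation, the temporal logics $L_m$ of the frames $\mathbb M^m$ satisfy $L_1\supsetneq L_2\supsetneq L_3\supsetneq\cdots$.*

*Proof.* Form $\delta_n^*$ from $\delta_n$ by recursively replacing $\mathbf F\varphi$ with $\varphi\vee\mathbf F\varphi$ and $\mathbf P\varphi$ with $\varphi\vee\mathbf P\varphi$. On any frame, $\delta_n^*$ has the meaning that $\delta_n$ has on the reflexive closure. So the first statement follows from Lemmas 4.1 and 5.4.

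The projection $\mathbb M^{m+1}\to\mathbb M^m$ that forgets the last space coordinate is surjective and preserves each of the four relations. Any successor or predecessor of the image of a point can be lifted by keeping the last coordinate fixed. The projection is therefore a bounded morphism for both $\mathbf F$ and $\mathbf P$, and $L_{m+1}\subseteq L_m$. The formula $\neg\delta^*_{m+1}$ belongs to $L_m\setminus L_{m+1}$. ∎

## 6 Curved spacetimes

In this section a **spacetime** is a connected, time-oriented, smooth Lorentzian manifold of dimension $m+1\ge2$ and signature $(+,-,\dots,-)$. We write $x\prec y$ if there is a future-directed timelike curve from $x$ to $y$, and $x<y$ if there is a future-directed causal curve. The relation $\le$ is the reflexive closure of $<$. A **null line** is an inextendible null geodesic on which no two points are related by $\prec$.

We use the following standard facts [8, 9].

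- **(S1)** The relation $\prec$ is open, and (F1) and (F2) hold. If $x\not\prec y$, then every causal curve from $x$ to $y$ is an unbroken null geodesic, up to parametrisation.
- **(S2)** Every point has arbitrarily small convex normal neighbourhoods $N$. Any $y,z\in N$ are joined by a unique geodesic $[0,1]\to N$, whose initial velocity depends smoothly on $(y,z)$. There is a future-directed timelike (respectively causal) curve in $N$ from $y$ to $z$ if and only if this velocity is future-directed timelike (respectively causal).
- **(S3)** Let $\Omega(y,z)$ be the Lorentzian square of that velocity. It is symmetric in $y$ and $z$. In normal coordinates centred at $x$, the derivative of $\Omega(y,\cdot)$ at $x$ is $-2\langle y,\cdot\rangle$, by the Gauss lemma.
- **(S4)** A spacetime is **strongly causal** if every point has arbitrarily small neighbourhoods that contain all causal curves between their points. A globally hyperbolic spacetime is strongly causal, its relation $\le$ is closed, and any two $\prec$-related points in it are joined by a timelike geodesic.

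Normal coordinates are always taken with respect to a future-oriented orthonormal frame. In them, the centre is $0$ and the null geodesics through it are the lines $s\mapsto s(1,u)$. The next lemma is proved in the appendix.

**Lemma 6.1.** *Use normal coordinates centred at a point $x$ of a spacetime $M$.*

(a) *The conclusion of Lemma 2.4 holds for all sufficiently small $\varepsilon$.*

(b) *Suppose $M$ is strongly causal and $(u_i)$ is a constellation in dimension $m$. For all sufficiently small $\varepsilon$, the points $z_i=\varepsilon w_i$ and $z_i'=-\varepsilon w_i$ have these properties.*

- *We have $z'_i\not\prec z_i$, and the points $y$ with $z_i'\le y\le z_i$ are exactly those of the segment $[z_i',z_i]$.*
- *For each crossing $ij|kl$, the only $y$ with $z_i',z_j'\le y\le z_k,z_l$ is $x$.*

The irreflexive relations allow simpler formulas. Indices now range over a single copy of $\Pi_n$, and we redefine
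$$A_i=\mathbf Fa_i,\qquad B_i=\mathbf Pb_i,\qquad\blacksquare\varphi=\mathbf{GH}\varphi\wedge\mathbf{HG}\varphi.$$
The operator $\blacksquare$ need not be universal. When evaluated at $x$, it covers the predecessors of successors of $x$ and the successors of predecessors of $x$. Every point at which we apply an axiom below is of one of these kinds.

Let $\eta_n$ be $q\wedge\blacksquare\theta$, where $\theta$ is the conjunction of the following.

- **(B1)** $q\to A_i\wedge B_i$, for each $i$.
- **(B2)** $\neg(\mathbf Pq\wedge A_i\wedge A_j)\wedge\neg(\mathbf Fq\wedge B_i\wedge B_j)$, for $i\ne j$.
- **(B3)** $A_i\wedge B_i\to q\vee\mathbf Fq\vee\mathbf Pq$, for each $i$.
- **(B4)** $B_i\wedge B_j\wedge A_k\wedge A_l\to q$, for each crossing $ij|kl$.

**Theorem 6.2.** *Let $M$ be a strongly causal spacetime with $m$ space dimensions. Then $\eta_n$ is satisfiable on $(M,<)$ if and only if $m\ge n$. Hence strongly causal spacetimes with the same temporal logic for $<$ have the same dimension.*

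*Proof.* Suppose $m\ge n$. Apply Lemma 6.1(b) to a constellation for $\Pi_n$, and put $q=\{x\}$, $a_i=\{z_i\}$ and $b_i=\{z_i'\}$. The segments $[z_i',z_i]$ meet only at $x$, so the lemma gives (B1)–(B4) everywhere.

Conversely, suppose $\eta_n$ holds at $x$. By (B1), choose $z_i'<x<z_i$ with $b_i$ true at $z_i'$ and $a_i$ true at $z_i$. We claim that
$$q\text{ is false throughout }I^-(z_i)\cup I^+(z_i').\tag{5}$$
Suppose $y\prec z_i$ satisfies $q$, and take $j\ne i$. By (B1) there is a causal curve from $y$ to a point satisfying $a_j$. Points of this curve just after $y$ are still in the open set $I^-(z_i)$. They satisfy $\mathbf Pq\wedge A_i\wedge A_j$, contrary to (B2). The case $z_i'\prec y$ is dual.

Next, $z_i'\not\prec z_i$. Otherwise take $y$ with $z_i'\prec y\prec z_i$. By (B3), some point comparable with $y$ satisfies $q$, and by (F1) this contradicts (5).

By (S1), the causal curves from $z_i'$ to $x$ and from $x$ to $z_i$ therefore form a single null geodesic. Let its direction at $x$ be $(1,u_i)$. If $u_i=u_j$ with $i\neq j$, then points just after $x$ on this geodesic violate (B2). If the chords of a crossing $ij|kl$ were disjoint, Lemma 6.1(a) would give a point of $I^-(z_k)$ satisfying $B_i\wedge B_j\wedge A_k\wedge A_l$. That contradicts (B4) and (5).

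Thus $(u_i)$ is a constellation for $\Pi_n$, and $m\ge n$. ∎

For slower-than-light accessibility we need a substitute for (2). Say that **null lines divide** $M$ if $I^-(\gamma)\cup I^+(\gamma)$ is dense in $M$ for every null line $\gamma$. This holds in Minkowski spacetime and in de Sitter space. It holds vacuously in spacetimes without null lines, such as the Einstein static universe.

Let $\zeta_n$ be $\bigwedge_i(\mathbf HA_i\wedge\mathbf GB_i)\wedge\blacksquare\theta$, where $\theta$ is now the conjunction of (A2), (A3) and

- **(C)** $\neg\big(\mathbf H(A_i\wedge A_j)\wedge\mathbf{GP}a_k\big)\wedge\neg\big(\mathbf G(B_i\wedge B_j)\wedge\mathbf{HF}b_k\big)$, for $i\ne j$ and all $k$.

**Theorem 6.3.** *Let $M$ be a globally hyperbolic spacetime with $m$ space dimensions, and suppose null lines divide $M$. Then $\zeta_n$ is satisfiable on $(M,\prec)$ if and only if $m\ge n$.*

*Proof.* If $m\ge n$, use the valuation from the previous proof. By (F1), $x$ satisfies each $\mathbf HA_i\wedge\mathbf GB_i$. Lemma 6.1(b) gives (A2) and (A3). Suppose $y$ violates the first conjunct of (C). Since $\le$ is closed, $x\le z_k\le y\le z_i,z_j$. This puts $z_k$ on both $[z_i',z_i]$ and $[z_j',z_j]$, which is impossible. The second conjunct is dual.

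Conversely, suppose $\zeta_n$ holds at $x$. Let $E$ be the set where some $a_k$ holds. Each point of $\operatorname{cl}E$ satisfies some $\mathbf{GP}a_k$. So by (C) and (F2), among the points covered by $\blacksquare$,
$$\operatorname{cl}E\cap\operatorname{cl}A_i\cap\operatorname{cl}A_j=\emptyset\qquad(i\ne j).\tag{6}$$
In particular, $x\notin\operatorname{cl}E$.

Fix $i$. Take points $x_r\prec x$ converging to $x$, and points $y_r\succ x_r$ satisfying $a_i$. Join $x_r$ to $y_r$ by a timelike geodesic whose initial velocity has unit length in a fixed Riemannian metric. These geodesics lie in $\operatorname{cl}A_i$. Pass to a subsequence along which the initial velocities converge and the parameter lengths converge in $[0,\infty]$. The limiting length is nonzero because $x\notin\operatorname{cl}E$.

Geodesics depend continuously on their initial data. So the future-inextendible geodesic from $x$ with the limiting velocity stays in $\operatorname{cl}A_i$ until $\operatorname{cl}E$. Dually, we obtain a past-inextendible geodesic from $x$ associated with $B_i$. By (A2), (F2) and (S1), the two form a single null geodesic $\gamma_i$. Let its direction at $x$ be $(1,u_i)$. By (A3) and Lemma 6.1(a), the chords of every crossing meet.

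Suppose $u_i=u_j$ with $i\neq j$. By (6), the future half of $\gamma_i$ never meets $\operatorname{cl}E$, so $I^-(\gamma_i)\subseteq A_i\cap A_j$. Dually, $I^+(\gamma_i)\subseteq B_i$. By (A2), $\gamma_i$ is a null line.

The point $y_1$ chosen for $i$ lies in $E$, so by (6) it is outside $\operatorname{cl}I^-(\gamma_i)$. Hence the nonempty open set
$$\big(I^+(x_1)\cap I^-(y_1)\big)\setminus\operatorname{cl}I^-(\gamma_i)$$
misses $I^-(\gamma_i)$. It lies in $A_i$, so by (A2) it also misses $I^+(\gamma_i)$. This contradicts the hypothesis on $M$.

Thus $(u_i)$ is a constellation for $\Pi_n$, and $m\ge n$. ∎

We do not know whether the hypothesis on null lines can be dropped, or whether Theorem 6.2 has an analogue for the reflexive relations.

## 7 Logics of balls

The closed ball in $\mathbb R^m$ with centre $\mathbf r$ and radius $t>0$ is properly contained in the one with centre $\mathbf r'$ and radius $t'$ exactly when $(t,\mathbf r)<(t',\mathbf r')$. So the balls under proper inclusion form the half $t>0$ of $(\mathbb M^m,<)$, which is a strongly causal spacetime. This correspondence is used in [12] to study modal logics of regions.

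For $m=1$ we get the temporal logic of real intervals under containment. It is a fragment of Halpern–Shoham logic, and is PSPACE-complete [6]. Theorem 6.2 shows that each further dimension gives a new logic.

**Theorem 7.1.** *The formula $\eta_n$ is satisfiable on the closed balls of $\mathbb R^m$, ordered by proper inclusion, if and only if $m\ge n$. Hence the temporal logics of these frames are pairwise distinct.*

## Appendix

**Proof of Lemma 2.3.** Two chords of a sphere with four distinct endpoints meet if and only if the endpoints lie on a circle and the two pairs separate each other on it. Project stereographically from $u_\infty$ onto $\mathbb R^{m-1}$, and denote the image of $u_i$ simply by $i$. The projection takes circles to circles or lines, and preserves separation.

A crossing $ij|k\infty$ now says that $k$ lies strictly between $i$ and $j$ on a line. A crossing $ij|kl$ not involving $\infty$ says that the four points lie on a circle or line, with $\{i,j\}$ separating $\{k,l\}$. In that case the unsigned angles satisfy
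$$\angle ijk=\angle ilk,\qquad\angle ikj+\angle ilj=\pi.$$
On a circle these are the inscribed angle theorems. On a line they also hold, each angle being $0$ or $\pi$ according to betweenness.

Suppose we have a constellation, and fix $\mu<\nu$. The fifth crossing gives $\angle p_\mu op_\nu=\angle p_\mu ep_\nu$. Call this angle $\vartheta$. The first two crossings give $\angle coh=\pi-\vartheta$. The third and fourth give $\angle ceh=\pi-\vartheta$. The sixth gives $\angle coh+\angle ceh=\pi$, so $\vartheta=\pi/2$.

Thus the $n-1$ vectors $p_\mu-o$ of $\mathbb R^{m-1}$ are nonzero and pairwise orthogonal. Hence $m\ge n$.

Conversely, suppose $m\ge n$. Let $o=0$, and let $p_1,\dots,p_{n-1}$ be orthonormal. Choose distinct numbers $\lambda_{\mu\nu}\in(0,1)$. Put $c=-\lambda_{\mu\nu}p_\nu$ and $h=\lambda_{\mu\nu}p_\mu$, and let $e$ be the foot of the perpendicular from $p_\nu$ to the line $p_\mu c$.

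The triangle $p_\mu p_\nu c$ is acute, with orthocentre $h$, so the first four crossings hold. The points $p_\mu,o,p_\nu,e$ lie on the circle with diameter $p_\mu p_\nu$, and the segments $p_\mu o$ and $p_\nu e$ meet at $h$. This gives the fifth crossing. The points $o$ and $e$ lie on the circle with diameter $ch$, on opposite sides of that diameter. This gives the sixth.

The points $c_{\mu\nu}$ and $h_{\mu\nu}$ are distinct by the choice of the $\lambda_{\mu\nu}$. Each $e_{\mu\nu}$ has nonzero components along exactly $p_\mu$ and $p_\nu$. So all the chosen points are distinct. ∎

**Proof of Lemma 2.4.** Disjoint compact convex sets are strictly separated by a hyperplane. So there is $z=(t,\mathbf r)$ with
$$u_i\cdot\mathbf r,\ u_j\cdot\mathbf r\ <\ t\ <\ u_k\cdot\mathbf r,\ u_l\cdot\mathbf r.$$
That is, $\ell_i(z),\ell_j(z)>0>\ell_k(z),\ell_l(z)$. By (1),
$$Q(\varepsilon w_i+sz)=2\varepsilon s\,\ell_i(z)+s^2Q(z),$$
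which is positive for small $s>0$. The time component of $\varepsilon w_i+sz$ is also positive, so $x+sz\in I^+(x-\varepsilon w_i)$. The other three memberships follow in the same way. ∎

**Proof of Lemma 3.2 (gaps).** (a) Suppose $z\in\operatorname{cl}\varphi\cap\operatorname{cl}\psi$. By duality we may assume that the first disjunct of $\operatorname{gap}(\varphi,\psi)$ holds at $z$. Its two witnesses disagree on $d$, so $z$ has a successor $z'\ne z$ satisfying $\chi$.

Then $z'$ has two successors $z_0,z_1$ that lie outside $\psi$ and are incomparable under the accessibility relation. Since $I^+(z)\subseteq\psi$, neither lies in $I^+(z)$. If accessibility is $\preceq$, this contradicts $z\prec z'\preceq z_0$. If it is $\le$, then by (F3) both $z_0$ and $z_1$ lie on the light-line through $z$ and $z'$. They are then comparable, again a contradiction.

(b) The function $\tau$ is strictly increasing along $<$, so its level sets are antichains. Let $s_0,s_1$ partition $\{\tau=t_1\}$ into two dense subsets, and let $s_0',s_1'$ do the same for $\{\tau=t_0\}$. Let $d$ be dense in $\mathbb M^m$ with dense complement.

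If $\tau(z)<t_1$, then $I^+(z)$ meets $\{\tau=t_1\}$ in a nonempty relatively open set, so $\chi$ holds at $z$. Such a $z$ also has $\prec$-successors in $\{\tau<t_1\}$ with either value of $d$. So the first disjunct holds throughout $\{\tau<t_1\}$. Dually, the second holds throughout $\{\tau>t_0\}$. These two sets cover $\mathbb M^m$. ∎

**Proof of Lemma 5.1 (centre).** Let $X$ be the nonempty set where $q$ holds, and define
$$f(\mathbf r)=\inf_{(t',\mathbf r')\in X}\big(t'+|\mathbf r-\mathbf r'|\big),\qquad g(\mathbf r)=\sup_{(t',\mathbf r')\in X}\big(t'-|\mathbf r-\mathbf r'|\big).$$
Then $I^+(X)=\{t>f(\mathbf r)\}$ and $I^-(X)=\{t<g(\mathbf r)\}$.

Some point $(t_1,\mathbf r_1)$ satisfies $\neg\mathbf Fq\wedge\neg\mathbf Pq$, so $g(\mathbf r_1)\le t_1\le f(\mathbf r_1)$. It follows that $f$ and $g$ are finite everywhere, and both are 1-Lipschitz. Every $(t,\mathbf r)\in X$ satisfies $f(\mathbf r)\le t\le g(\mathbf r)$. By the intermediate value theorem, $f(\mathbf r_*)=g(\mathbf r_*)$ for some $\mathbf r_*$. Put $x=(f(\mathbf r_*),\mathbf r_*)$.

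If $(t,\mathbf r)\prec x$, the Lipschitz property gives $t<f(\mathbf r)$ and $t<g(\mathbf r)$. So this point is outside $X$ and inside $I^-(X)$. By (A1), it satisfies $A^{\rm most}$.

Suppose $A_i$ and $A_j$, with $i\ne j$, each fail somewhere in $I^-(x)$. Any two points of $I^-(x)$ have a common $\prec$-successor in $I^-(x)$. As $A_i$ and $A_j$ are past sets, both fail there, contradicting $A^{\rm most}$.

Hence $I^-(x)\subseteq A_i$ for all but at most one $i$. Dually, $I^+(x)\subseteq B_i$ for all but at most one $i$. One of the three copies of $\Pi_n$ avoids both exceptions. ∎

**Proof of Lemma 5.2 (light-lines).** Take points $x_r\prec x$ converging to $x$. Each satisfies $A_i$, so it has a successor $y_r$ satisfying $a_i\wedge V^+$. By reflexivity, $y_r\in A_i$. By (F1) and (F2), the segment $[x_r,y_r]$ lies in $\operatorname{cl}A_i$.

Since $x\notin\operatorname{cl}V^+$, the Euclidean lengths of these segments are eventually bounded away from zero. Pass to a subsequence along which the lengths tend to $L\in(0,\infty]$ and the unit directions tend to a vector $w$, which is future causal. Then $x+sw\in\operatorname{cl}A_i$ for every real $s$ with $0\le s\le L$. If $L$ is finite, then $x+Lw\in\operatorname{cl}V^+$. So the ray $(x+sw)_{s\geq0}$ stays in $\operatorname{cl}A_i$ until $\operatorname{cl}V^+$.

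Dually, there is a future causal $w'$ such that $(x-sw')_{s\geq0}$ stays in $\operatorname{cl}B_i$ until $\operatorname{cl}V^-$.

For small $\varepsilon>0$ we have $I^-(x+\varepsilon w)\subseteq A_i$ and $I^+(x-\varepsilon w')\subseteq B_i$. By (A2) these sets are disjoint, so $x-\varepsilon w'\not\prec x+\varepsilon w$. By (F3), $w$ and $w'$ are positive multiples of the same null vector $(1,u_i)$. ∎

**Proof of Lemma 5.3 (distinctness).** Suppose $u_i=u_j$ with $i\ne j$. If the ray $(x+sw_i)_{s\ge0}$ meets $\operatorname{cl}V^+$, let $y$ be its first point there. By Lemma 5.2, $y\in\operatorname{cl}A_i\cap\operatorname{cl}A_j$. Then $I^-(y)\subseteq A_i\cap A_j$, so $y\in\operatorname{cl}A^{\rm two}$. This contradicts (4).

Hence the whole ray lies in $\operatorname{cl}A_i\cap\operatorname{cl}A_j$. By (2) and the dual argument,
$$\{z\mid\ell_i(z-x)<0\}\subseteq A_i\cap A_j,\qquad\{z\mid\ell_i(z-x)>0\}\subseteq B_i\cap B_j.$$
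By (4), $V^+$ misses the closure of the first half-space. It is therefore contained in the second, and so in $B_i$. But $A_i$ is nonempty, so some point satisfies $a_i\wedge V^+$. That point satisfies $A_i\wedge B_i$, contrary to (A2). ∎

**Proof of Lemma 6.1.** Work in a convex normal neighbourhood $N$ of $x=0$.

(a) Choose $z$ as in the proof of Lemma 2.4. By (S3),
$$\Omega(-\varepsilon w_i,sz)=2\varepsilon s\,\ell_i(z)+O(s^2),$$
which is positive for small $s>0$. The geodesic from $-\varepsilon w_i$ to $sz$ is therefore timelike, and it is future-directed by continuity. The other three cases are the same.

(b) Shrink $N$ so that along future-directed causal curves in $N$, the coordinate $t$ increases and $|d\mathbf r|\le2\,dt$. By strong causality, for small $\varepsilon$ all causal curves between the points $z_i',z_k$ lie in $N$.

The geodesic from $z_i'$ to $z_i$ is null, so $z_i'\not\prec z_i$ by (S2). By (S1), and uniqueness of geodesics in $N$, every causal curve between them is that geodesic. This proves the first property.

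For the second, fix a crossing $ij|kl$. Suppose that along a sequence $\varepsilon\to0$ there are $y_\varepsilon\ne0$ with
$$z_i',z_j'\le\varepsilon y_\varepsilon\le z_k,z_l.$$
By the choice of $N$, the vectors $y_\varepsilon$ are bounded and their time coordinates lie in $[-1,1]$. Pass to a subsequence with $y_\varepsilon\to y$ and $y_\varepsilon/|y_\varepsilon|\to\xi$.

Put $\Omega_\varepsilon(p,p')=\varepsilon^{-2}\Omega(\varepsilon p,\varepsilon p')$. The function $\Omega$ is smooth, and its Taylor expansion at $(0,0)$ begins with $Q(p'-p)$. So $\Omega_\varepsilon$ tends to $Q(p'-p)$ in $C^2$ on compact sets. By (S2),
$$\Omega_\varepsilon(p,y_\varepsilon)\ge0\qquad\text{for }p=-w_i,\,-w_j,\,w_k,\,w_l.\tag{7}$$

In the limit, $-w_i,-w_j\le y\le w_k,w_l$ in flat spacetime. Expand the four limiting inequalities by (1), and add them with the weights $\alpha,1-\alpha,\beta,1-\beta$ from (3). The linear terms cancel, leaving $Q(y)\ge0$. So $y\ge0$ or $y\le0$. In the first case, (F3) puts $y$ on both $[0,w_k]$ and $[0,w_l]$. The second case is dual. Hence $y=0$.

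For each index $h$, the function $\Omega_\varepsilon(\mp w_h,\cdot)$ vanishes at $0$. By (S3), its derivative there is exactly $\pm2\ell_h$. Since $y_\varepsilon\to0$, convergence in $C^2$ gives
$$\Omega_\varepsilon(\mp w_h,y_\varepsilon)=\pm2\ell_h(y_\varepsilon)+Q(y_\varepsilon)+o(|y_\varepsilon|^2).$$
Dividing (7) by $|y_\varepsilon|$ and taking limits yields
$$\ell_i(\xi),\ \ell_j(\xi)\ \ge\ 0\ \ge\ \ell_k(\xi),\ \ell_l(\xi).$$
Taking the weighted sum of (7) and dividing by $|y_\varepsilon|^2$ yields $Q(\xi)\ge0$. So $\xi$ or $-\xi$ is future causal. In the first case $\xi$ must be a multiple of both $w_k$ and $w_l$. In the second it must be a multiple of both $w_i$ and $w_j$. Both are impossible, because the points of a constellation are distinct. ∎
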